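\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bu}{{\bf u}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{Singular Fermi Surfaces without Scales.\\
Power Counting by Two Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Feldman and Salmhofer showed that in $d\ge3$ dimensions the self--energy of a
many--fermion system with a non--nested Fermi surface is continuously
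differentiable in every order of renormalized perturbation theory, even if the
surface contains Van Hove points. We give a short, self--contained proof of
their theorem, including its statements about correlation functions, ladder
diagrams and the injectivity of the renormalization map. The proof needs no
decomposition into scales. The lines of a skeleton graph are split into two
spanning trees, and one application of the Cauchy--Schwarz inequality reduces
the graph to a two--loop integral.
\end{abstract}

\section{Introduction}

It has been known since Van Hove's work of 1953 \cite{VH} that the band
functions of a crystal must have saddle points. At suitable electron densities
such a point lies on the Fermi surface, the zero set of the dispersion relation
$e$, and the Fermi velocity $\nabla e$ vanishes there. For independent
electrons, the consequences can be read off from the density of states. For
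interacting electrons, one has to study the self--energy $\Sigma$ in the full
propagator
\[
\frac1{ik_0-e(\bk)-\Sigma(k_0,\bk)} .
\]
The first derivatives of $\Sigma$ determine the quasiparticle weight and the
correction to the Fermi velocity. Their existence is not evident even in second
order, because a derivative squares the free propagator, which just fails to be
square integrable.

Perturbation theory was renormalized to all orders by Feldman and Trubowitz
\cite{FT} for spherical Fermi surfaces, and by Feldman, Salmhofer and Trubowitz
\cite{FST1} for regular non--nested ones. The latter paper found that
overlapping loops improve power counting enough to make $\Sigma$ differentiable
(see also the exposition \cite{S1}). Its proof combines a scale decomposition,
a tree expansion and a classification of graphs. Salmhofer \cite{S2} gave a
simpler argument, based on a Wick ordered flow equation, for the skeleton
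self--energy of a regular, strictly convex Fermi surface. Van Hove points were
treated by Feldman and Salmhofer, in \cite{FS1} for $d\ge3$ and in \cite{FS2}
for $d=2$, by extending the multiscale analysis of \cite{FST1}.

In this paper, we prove the main theorem of \cite{FS1} without multiscale
analysis. The propagator belongs to $L^p$ for every $p<2$. If the lines of a
graph form two disjoint spanning trees, the Cauchy--Schwarz inequality bounds
its value by a product of $L^2$ norms, which diverge only marginally. Any
gain from a pair of overlapping loops then makes the graph converge
absolutely, with a small power of one propagator to spare. To get a derivative
from this, we send two increments of the external momentum through the graph
along disjoint paths, so that no propagator is differenced twice.

The technical parts are arranged as follows. Section \ref{sec:general} fixes
the expansion, bounds the volume of shells around the Fermi surface, and finds
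the two trees. In Section \ref{sec:improved}, we prove the overlapping loop
bound (Proposition \ref{pr:overlap}) and deduce one inequality for graphs of
any order (Proposition \ref{pr:graph}). All four parts of the following
theorem are derived from that inequality.

\begin{theorem}[{\cite[Theorem 1.1]{FS1}}]\label{thm:main}
Let $d\ge3$, and suppose that $e:\bR^d\to\bR$ has these properties.
\begin{itemize}
\item[$\circ$] $e$ is $C^3$, and the Fermi surface $\cF=\{\bk: e(\bk)=0\}$ is
compact.
\item[$\circ$] At each point of $\cF$ where $\nabla e$ vanishes, the Hessian
$\nabla^2e$ is nonsingular and indefinite. (Such points are then isolated.)
\item[$\circ$] Hypothesis NN of Section \ref{sec:NN} holds.
\end{itemize}
Let the Fourier transform $\hat v$ of the two--body interaction be $C^2$.
Renormalize with the counterterm $K=\sum_r\lambda^rK_r$ that belongs to the
localization operator $(\ell f)(q_0,\bq)=f(0,\bq)$. Then there is an $\veps>0$
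such that, in every order of perturbation theory, the following hold.
\begin{enumerate}
\item The self--energy and the counterterm are $C^1$ in frequency and momentum,
and their first derivatives are H\"older continuous of degree $\veps$.
\item All correlation functions exist as locally integrable functions of the
external momenta.
\item Every contribution to the amputated four--point function is bounded and
continuous, except possibly the generalized ladders. These are the chains of
two or more connected four--legged subdiagrams in which neighbours are joined
by two lines, each line carrying any number of self--energy insertions.
\item The map $e\mapsto e+\sum_{r=1}^R\lambda^rK_r(e)$ is locally injective for
every $R$. More precisely, let $\cE_\Lambda$ be a set of dispersion relations
obeying the hypotheses with common constants, as defined in Section
\ref{sec:NN}. There is an $A$ such that the map is injective on $\cE_\Lambda$
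whenever $|\lambda|<1/A$.
\end{enumerate}
\end{theorem}

As in \cite{FS1}, the temperature is zero and the interacting Fermi surface is
held fixed. In item 3, amputation includes the self--energy insertions on the
external legs. Each of these would only contribute a bounded factor, which near
$\cF$ behaves like the discontinuous function $k_0/(ik_0-e)$. Item 4 is
slightly stronger than the version in \cite{FS1}, which also places conditions
on the segment joining two dispersion relations. We obtain it from a Lipschitz
bound for $K_r(e)$ in the supremum norm. On the other hand, we have not
optimized $\veps$, and our value is smaller than the one that comes out of the
proof in \cite{FS1}. Nor do we track how the constants grow with the order.

Several ingredients are borrowed. The overlapping loop bound, and the idea of
proving it by separating transversal from nearly parallel normals, are due to
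\cite{FST1,FS1}; we include a shorter proof. The skeleton expansion is
classical \cite{LW}, and it was stressed in \cite{FST2} that it is of no use
without a regularity proof for $\Sigma$. The existence of the two trees is a
theorem of Tutte \cite{Tu} and Nash--Williams \cite{NW}. H\"older inequalities
adapted to the spanning trees of a graph are used in the theory of stationary
processes \cite{AB,ALS}, and the relation between power counting and the
spanning tree polytope is discussed in \cite{Pa}. We do not know of an earlier
use of two disjoint trees in the Fermi surface problem. The two classical
lemmas that we need are proven in Appendix \ref{ap:A}.

\section{General power counting}\label{sec:general}

\subsection{The renormalized expansion}\label{sec:exp}

Write $k=(k_0,\bk)$ and $z(k)=ik_0-e(\bk)$. As in \cite[Appendix A]{FS1}, the
propagator is $C=U/z$, where the ultraviolet cutoff $U$ is $C^1$, has compact
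support and equals one near $\{0\}\times\cF$. It may be independent of $e$, or
be a fixed smooth function of $|z|^2$. As in \cite{FST1}, we take $\hat v$ and
its first two derivatives to be bounded. (Otherwise cut $\hat v$ off outside a
large ball. This changes no graph at external momenta in a given compact set,
so that the bounds below hold locally uniformly.)

Graphs consist of four--legged vertices and oriented lines. The \emph{cut}
defined by a nonempty proper set of vertices consists of the lines joining the
set to its complement. The \emph{legs} of the set are these lines and the
external legs attached to the set. A connected graph is a \emph{skeleton} if
every such set has at least four legs.

The counterterm is fixed by the condition that $\ell$ annihilate the
one--particle irreducible (1PI) two--point function, counterterm included
\cite[Section 2]{FST1}. Thus $K_r$ is a signed sum of terms $\ell\Theta$, with
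$\Theta$ running over the values of the two--legged 1PI graphs of order $r$.
Inside any graph, each two--legged 1PI insertion $\Theta$ is replaced by
$(1-\ell)\Theta$, starting with the innermost. (The $r$-- and $c$--forks of
\cite{FST1,FS1} distribute this subtraction over the scales.) Collecting the
insertions produces \emph{strings}
\begin{equation}\label{eq:string}
S=C\prod_{i=1}^m\big[C\,(1-\ell)\Theta_i\big],\qquad m\ge0 .
\end{equation}
A connected two--legged graph is a string. A two--legged 1PI graph is a
skeleton with a string $S_l$ on each line $l$. So is a connected graph with
four or more legs, apart from strings on its external legs. The value of such a
skeleton is
\begin{equation}\label{eq:value}
\int\prod_{l\notin T}dk_l\;V\,\prod_lS_l(k_l).
\end{equation}
Here $T$ is any spanning tree, and $V$ collects the factors $\hat v$, the spin
sums and the numerical factors. So $V$ and its first two derivatives are
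bounded. A change of $T$ is a change of variables with Jacobian $\pm1$.
Removing a line $t$ from $T$ splits the vertices into two sets, and so defines
the \emph{cut of $t$}, which contains no other line of $T$. Momentum
conservation expresses $k_t$ as a signed sum of the momenta of the other lines
in this cut, plus a term that depends only on the external momenta.

These routing rules still apply when arbitrary momenta with sum zero are fed
into the vertices. We call them \emph{sources}. Shifting the arguments of some
of the $S_l$ by fixed vectors amounts to a change of the sources.

All our integrals will converge absolutely, so we work without an infrared
cutoff. Section \ref{sec:proof} shows that the cutoff expansion has the
same limit.

\subsection{Shells around the Fermi surface}

Choose $L$ so that $U$ is supported in $\cB=[-L,L]\times B$, where
$B=\{|\bk|\le L\}$, and let $B_1=\{|\bk|\le L+1\}$. By compactness, there is a
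$\Lambda\ge1$ with
\begin{equation}\label{eq:Lambda}
\|e\|_{C^3(B_1)}\le\Lambda,\qquad
|e|+|\nabla e|+|\det\nabla^2e|\ge1/\Lambda\quad\hbox{on }B_1 .
\end{equation}
We write $X\lesssim Y$ for $X\le{\rm const}\;Y$. The constant may depend on the
graph, on the exponents that occur, and on $d$, $L$, $\hat v$ and the form of
the cutoff. It depends on $e$ only through $\Lambda$ and the constants of
Hypothesis NN. Set
\[
A_\rho=\{\bk\in B: |e(\bk)|\le\rho\},\qquad w(k)=\frac{1_\cB(k)}{|z(k)|}.
\]
Since $|z|\lesssim1$ on $\cB$, we have $1_\cB\lesssim w^x\lesssim w^y$ for
$0<x\le y$. The next lemma is the only place where $d\ge3$ is needed.

\begin{lemma}\label{le:shell}
Let $\rho,\delta>0$.
\begin{itemize}
\item[(a)] The part of $A_\rho$ in any ball of radius $\delta$ has volume
$\lesssim\rho\min\{\delta,1\}$. In particular, $\Vol A_\rho\lesssim\rho$.
\item[(b)] The set $\{\bk\in A_\delta:|\nabla e(\bk)|\le\delta\}$ is covered by
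$\lesssim1$ balls of radius $\lesssim\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:Lambda}, there is a $c\gtrsim1$ and a cover of $B$ by $\lesssim1$
closed balls $Q\subset B_1$, on each of which one of the following holds:
\begin{itemize}
\item[(i)] $|e|\ge c$;
\item[(ii)] $\bu\cdot\nabla e\ge c$ for a fixed unit vector $\bu$;
\item[(iii)] $\|\nabla^2e-D\|\le c$ for a fixed symmetric matrix $D$ whose
eigenvalues have modulus at least $2c$.
\end{itemize}

(a) It suffices to find, for each $Q$, a family of parallel two--dimensional
planes each of which meets $A_\rho\cap Q$ in area $\lesssim\rho$. The remaining
$d-2\ge1$ coordinates then supply the factor $\min\{\delta,1\}$. In case (i)
any family will do, because $A_\rho\cap Q$ is empty for $\rho<c$. In case (ii)
take planes parallel to $\bu$. In case (iii), $D$ has two eigenvalues of the
same sign, say positive. Take the planes spanned by the corresponding
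eigenvectors. Such a plane meets $Q$ in a disc on which the Hessian of $e$ is
at least $c$. In polar coordinates $(t,\varphi)$ about the point where $e$ is
smallest on this disc, $\partial_te\ge ct$. Hence
$\int1(|e|\le\rho)\,t\,dt\le2\rho/c$ on each ray.

(b) We may assume that $\delta<c$. Then only balls of type (iii) meet the set,
and on these $|\nabla e(\bk)-\nabla e(\bp)|\ge c|\bk-\bp|$.
\end{proof}

A \emph{shell measure} is a measure $\nu$ on $\bR^{1+d}$ of the form
\[
\int F\,d\nu=\frac1\rho\int_{A_\rho}F(k_0,\bk)\,d\bk
\]
with fixed $k_0\in\bR$ and $\rho>0$.

\begin{lemma}\label{le:super}
Let $h(k_0,x)\ge0$ be nonincreasing in $x\in[0,\Lambda]$. Then the measure
$h(k_0,|e(\bk)|)\,dk$ on $\bR\times B$ is dominated by a superposition of shell
measures with total weight $\int dk_0\int_0^\Lambda h(k_0,x)\,dx$.
\end{lemma}

\begin{proof}
Fix $k_0$. The $x$ with $h(k_0,x)>y$ form an interval starting at $0$, of
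length $\rho(y)$, say. So $h(k_0,|e|)\le\int_0^\infty1_{A_{\rho(y)}}dy$ almost
everywhere, and $\int_0^\infty\rho(y)\,dy=\int_0^\Lambda h(k_0,x)\,dx$.
\end{proof}

We call a measure \emph{admissible} if it is a shell measure or equals
$w^{2-\delta}dk$ for some $0<\delta<2$. In the second case Lemma
\ref{le:super} applies, with total weight $\lesssim1$. By Lemma
\ref{le:shell}, every admissible measure therefore has mass $\lesssim1$.

\subsection{Strings and skeletons}

Write $\Delta_af(k)=f(k+a)-f(k)$.

\begin{lemma}\label{le:string}
If the insertions in \eqref{eq:string} obey $\|\Theta_i\|_{C^1}\lesssim1$, then
$|S|\lesssim w$ and
\begin{equation}\label{eq:diff}
|\Delta_aS(k)|\lesssim|a|^\sigma\big(w(k)^{1+\sigma}+w(k+a)^{1+\sigma}\big)
\qquad(0\le\sigma\le1).
\end{equation}
\end{lemma}

\begin{proof}
We have $|C|\lesssim w$ and $|\nabla C|\lesssim w^2$. Also
$|(1-\ell)\Theta_i|\lesssim|k_0|\le|z|$ and
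$|\nabla(1-\ell)\Theta_i|\lesssim1$. Hence $|S|\lesssim w$ and
$|\nabla S|\lesssim w^2$. For \eqref{eq:diff}, we may assume by symmetry that
$w(k)\ge w(k+a)$ and $w(k)>0$. As $z$ is Lipschitz on $\cB$, there is a
$c\gtrsim1$ such that $|a|w(k)\le c$ implies $w\le2w(k)$ on the segment from
$k$ to $k+a$. In that case $|\Delta_aS(k)|\lesssim|a|w(k)^2$. Otherwise
$|\Delta_aS(k)|\lesssim w(k)$. Either bound gives \eqref{eq:diff}.
\end{proof}

Two spanning trees are called \emph{disjoint} if they have no line in common.

\begin{lemma}\label{le:skeleton}
In each of the following graphs, all cuts have at least three lines, and there
are two disjoint spanning trees.
\begin{itemize}
\item[(a)] A two--legged skeleton. Here the trees can be chosen to avoid any
given line $l_0$, and they then contain all other lines.
\item[(b)] A four--legged skeleton that is not a generalized ladder.
\item[(c)] The graph $\bar G$ obtained from a skeleton $G$ with at least four
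external legs by attaching all of these legs to one new vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Both sides of a cut in a skeleton have at least four legs. So if $x$ external
legs are attached to one side, the cut has at least $4-x$ lines. In (a), one
side has $x\le1$. The same holds in (b), unless the external legs are split
two and two. In that case the cut has at least two lines. If it had exactly
two, both sides would have four legs and hence be connected, and the graph
would be a generalized ladder. In (c), every cut consists of the legs of a
nonempty set of vertices of $G$, so it has at least four lines.

For the trees we use Lemma \ref{le:TNW}. Divide the vertices of a skeleton with
$E$ external legs into $c\ge2$ classes. Each class has at least four legs, so
at least $2c-E/2$ lines join different classes. This is $2c-2$ in (b). In (a)
it is $2c-1$, and at least $2c-2$ remain after $l_0$ is deleted. In $\bar G$
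there are at least $2c$ such lines. Finally, a two--legged graph with $n$
vertices has $2n-1$ lines, of which the two trees use $2n-2$.
\end{proof}

\section{Improved power counting}\label{sec:improved}

\subsection{No nesting in a thin shell}\label{sec:NN}

Let $|\ba\wedge\bb|$ be the area of the parallelogram spanned by $\ba$ and
$\bb$. The triangle inequality for the sines of angles between lines reads
\begin{equation}\label{eq:tri}
|\bc|\,|\ba\wedge\bb|\le|\bb|\,|\ba\wedge\bc|+|\ba|\,|\bb\wedge\bc| .
\end{equation}
At the regular points of $\cF$, let $n=\nabla e/|\nabla e|$. The no--nesting
condition of \cite{FS1} is the following.

\medskip\noindent
{\bf Hypothesis NN.} \emph{There are $Z_0,\beta_0,\kappa>0$ such that, for all
regular $\omega\in\cF$ and all $0<\beta\le\beta_0$,}
\[
\Vol_{d-1}\{\omega'\in\cF:|n(\omega')\wedge n(\omega)|\le\beta\}
\le Z_0\beta^\kappa .
\]

Fix $L$ and $\kappa$. Let $\cE_\Lambda$ be the set of all $e$ that obey the
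hypotheses of Theorem \ref{thm:main} and \eqref{eq:Lambda}, with $U$ supported
in $\cB$, $Z_0\le\Lambda$ and $\beta_0\ge1/\Lambda$. Every $e$ of the theorem
lies in such a set. From now on all dispersion relations belong to
$\cE_\Lambda$, and
\begin{equation}\label{eq:exponents}
\theta=\frac\kappa{\kappa+2},\qquad\gamma=\frac\theta{20},\qquad
\veps=\frac\gamma8 .
\end{equation}

\begin{lemma}\label{le:NN}
For every unit vector $\bu$, every $\beta>0$ and every $0<\rho\le\beta^2$,
\[
\Vol\{\bk\in A_\rho:|\nabla e(\bk)\wedge\bu|\le\beta\}
\lesssim\rho\,\beta^\theta .
\]
\end{lemma}

\begin{proof}
Put $\delta=\beta^\theta$. By Lemma \ref{le:shell}(a), we may assume that
$\beta$, and with it $\beta/\delta$, is small. By Lemma \ref{le:shell}, the
points with $|\nabla e|\le\delta$ have volume $\lesssim\rho\delta$.

Let $\bk$ be any other point of the set, and consider the segment $\bk+t\bu$,
$|t|\le2\rho/\delta$. Since $\rho/\delta\le\beta\cdot\beta/\delta$, the
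gradient differs from $\nabla e(\bk)$ by at most $\beta$ on this segment. There
we thus have $|\bu\cdot\nabla e|\ge\delta/2$ and
$|\nabla e\wedge\bu|\le2\beta$. So the segment contains a point of
\[
W=\{\omega\in\cF:|n(\omega)\wedge\bu|\le4\beta/\delta\}.
\]
By \eqref{eq:tri}, any two points of $W$ obey
$|n(\omega)\wedge n(\omega')|\le8\beta/\delta$. Hypothesis NN gives
$\Vol_{d-1}W\lesssim(\beta/\delta)^\kappa$. The map
$(\omega,t)\mapsto\omega+t\bu$ has Jacobian at most one, so the points in
question have volume $\lesssim(\rho/\delta)(\beta/\delta)^\kappa=\rho\delta$.
\end{proof}

\subsection{Two overlapping loops}

For the sake of item 4, we allow a different dispersion relation on each line.

\begin{proposition}\label{pr:overlap}
Let $e_1,e_2,e_3\in\cE_\Lambda$, with shells $A^i_\rho$ and weights $w_i$. For
all $\rho_1,\rho_2,\rho_3>0$, all $\bq$ and all choices of signs,
\begin{equation}\label{eq:vol}
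\Vol\{(\bk,\bp)\in A^1_{\rho_1}\times A^2_{\rho_2}:
\bq\pm\bk\pm\bp\in A^3_{\rho_3}\}\lesssim\rho_1\rho_2\rho_3^{2\gamma}.
\end{equation}
If $\mu_1$ and $\mu_2$ are admissible for $e_1$ and $e_2$, then
\begin{equation}\label{eq:twoloop}
\sup_q\iint w_3(q\pm k\pm p)^\gamma\,\mu_1(dk)\,\mu_2(dp)\lesssim1 .
\end{equation}
\end{proposition}

\begin{proof}
Any two of the three momenta can serve as integration variables. Among the
permutations of the $\rho_i$, the right side of \eqref{eq:vol} is smallest when
$\rho_3$ is the largest. So we may assume that $\rho_1,\rho_2\le\rho_3$ and, by
Lemma \ref{le:shell}(a), that $\rho_3\le1$. Put $\beta=\rho_3^{1/10}$ and
\[
\ba=\nabla e_1(\bk),\qquad\bb=\nabla e_2(\bp),\qquad
\bc=(\nabla e_3)(\bq\pm\bk\pm\bp).
\]
We divide the set in \eqref{eq:vol} into three parts.

\emph{Case 1: $|\bb|\le\beta$ or $|\bc|\le\beta$.} For fixed $\bk$, Lemma
\ref{le:shell}(b) confines $\bp$ to $\lesssim1$ balls of radius
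$\lesssim\beta$. By Lemma \ref{le:shell}(a), the volume is
$\lesssim\rho_1\rho_2\beta$.

\emph{Case 2: $|\bb|>\beta$ and $|\ba\wedge\bb|\le\beta|\bb|$.} For fixed
$\bp$, apply Lemma \ref{le:NN} with $\bu=\bb/|\bb|$. The volume is
$\lesssim\rho_1\rho_2\beta^\theta$.

\emph{Case 3: all other points.} Here $|\bc|\,|\ba\wedge\bb|>\beta^3$. By
\eqref{eq:tri}, one of $|\ba\wedge\bc|$ and $|\bb\wedge\bc|$ is at least
$\eta=\beta^3/{\rm const}$. By symmetry, it suffices to treat
$|\ba\wedge\bc|\ge\eta$. Fix $\bp$, set
\[
\Phi(\bk)=\big(e_1(\bk),\,e_3(\bq\pm\bk\pm\bp)\big),
\]
and cover $B$ by $\lesssim\eta^{-d}$ cubes of side $c\eta$, with $c$ a small
constant. Suppose that a cube contains one of our points. At that point some
$2\times2$ submatrix of $\Phi'$, say the one belonging to $(k_1,k_2)$, has
determinant $\gtrsim\eta$ in modulus, and hence an inverse of norm
$\lesssim1/\eta$. On the cube, $\Phi'$ varies by $\lesssim c\eta$. So if $c$ is
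small enough, $\Phi$ is injective, with Jacobian $\gtrsim\eta$ in modulus, on
each square obtained by fixing $k_3,\ldots,k_d$. The cube therefore contributes
$\lesssim\eta^{d-2}\rho_1\rho_3/\eta$. Summing over the cubes and integrating
over $\bp$, we get a volume
$\lesssim\rho_1\rho_2\rho_3\eta^{-3}\lesssim\rho_1\rho_2\beta$.

Since $\beta\le\beta^\theta=\rho_3^{2\gamma}$, this proves \eqref{eq:vol}. By
Lemma \ref{le:super}, it suffices to prove \eqref{eq:twoloop} for shell
measures. For these, \eqref{eq:vol} shows that the set where $w_3>y$ has
measure $\lesssim\min\{1,y^{-2\gamma}\}$. This is integrable against
$\gamma y^{\gamma-1}dy$.
\end{proof}

\subsection{From two loops to all orders}

The next proposition takes the place of the multiscale analysis.

\begin{proposition}\label{pr:graph}
Let $G$ be a graph in which all cuts have at least three lines, and let
$T_1,T_2$ be disjoint spanning trees of $G$. Assign to each line $l$ a
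dispersion relation in $\cE_\Lambda$, with weight $w_l=w_l(k_l)$. Assign to
each line outside $T_1\cup T_2$ an admissible measure $\mu_l$. Then, for every
$l_1\in T_1\cup T_2$ and uniformly in the sources,
\begin{equation}\label{eq:graph}
\int\prod_{l\notin T_1\cup T_2}\mu_l(dk_l)\int\prod_{l\in T_2}dk_l\;\;
w_{l_1}^{2\veps}\prod_{l\in T_1\cup T_2}w_l\;\lesssim\;1 .
\end{equation}
The bound also holds without the factor $w_{l_1}^{2\veps}$.
\end{proposition}

\begin{proof}
The last statement follows from \eqref{eq:graph}, because
$w\lesssim w^{1+2\veps}$. (If $G$ has only one vertex, it just says that the
$\mu_l$ have mass $\lesssim1$.) The measure in \eqref{eq:graph} is unchanged
when $T_1$ and $T_2$ are exchanged, so we may assume that $l_1\in T_1$. Let $N$
be the number of lines in a spanning tree, $\delta=\gamma/(2N)$ and
$W_i=\prod_{l\in T_i}w_l$. Write the integrand as
\[
w_{l_1}^{2\veps}W_1W_2=
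\Big(w_{l_1}^{4\veps}\,W_1^\delta\,W_2^{2-\delta}\Big)^{1/2}
\Big(W_2^\delta\,W_1^{2-\delta}\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, it suffices to bound the integrals of the
two brackets.

In the first, use the lines outside $T_1$ as loop lines, and put
$\mu_l=w_l^{2-\delta}dk_l$ for $l\in T_2$. Now every loop line carries an
admissible measure. Since $4\veps+N\delta=\gamma$, what remains of the
integrand obeys
\[
w_{l_1}^{4\veps}\,W_1^\delta\le\max_{t\in T_1}w_t^\gamma
\le\sum_{t\in T_1}w_t^\gamma .
\]
The cut of $t$ contains at least two loop lines $l',l''$, and
$k_t=\pm k_{l'}\pm k_{l''}+q$ with $q$ independent of $k_{l'}$ and $k_{l''}$.
Integrate over these two momenta by \eqref{eq:twoloop}. The other loop momenta
contribute only the masses of their measures.

The second bracket is treated in the same way with the trees exchanged, using
$W_2^\delta\le\sum_{t\in T_2}w_t^{\gamma/2}\lesssim\sum_{t\in T_2}w_t^\gamma$.
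\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use the product rule for differences. It writes $\Delta_a$ of a product as a
sum of terms in which $\Delta_a$ acts on one factor and some of the other
factors have their arguments shifted. Such shifts, like the one in
\eqref{eq:diff}, only change the sources. They do not affect Proposition
\ref{pr:graph}.

\medskip\noindent
{\bf The self--energy (item 1).}
We show, by induction on the order, that every two--legged 1PI graph obeys
\begin{equation}\label{eq:ind}
\|\Theta\|_{C^{1+\veps}}\lesssim1 .
\end{equation}
The insertions in the skeleton of $\Theta$ are of lower order, so Lemma
\ref{le:string} applies to all of its strings. By Lemma \ref{le:skeleton}(a),
the vertices at which the external momentum enters and leaves are joined by two
paths $P_1,P_2$ with no common line. (Take one in each tree. The paths are
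empty if the two vertices coincide.) Let $|a|,|b|\le1$. In $\Theta(q+a+b)$,
route $a$ along $P_1$ and $b$ along $P_2$. Then $\Delta_a\Delta_b\Theta$ is a
finite sum of integrals in which $\Delta_a$ acts on $V$ or on a line
$l_0\in P_1$, and $\Delta_b$ acts on $V$ or on a line $l_1\in P_2$. In
particular, $l_0\ne l_1$.

By \eqref{eq:diff}, the line $l_0$ gives $|a|^{1-\veps}w^{2-\veps}$ and the
line $l_1$ gives $|b|^{2\veps}w^{1+2\veps}$. Every other line gives $w$.
Differences of $V$ give $|a|$, $|b|$ or $|a||b|$. If $\Delta_a$ acts on $V$,
let $l_0$ be any line other than $l_1$, and use $w\lesssim w^{2-\veps}$. Now
choose two disjoint spanning trees that avoid $l_0$, and apply Proposition
\ref{pr:graph} with $\mu_{l_0}=w^{2-\veps}dk$. This, and the same argument with
fewer differences, yields
\[
|\Theta|\lesssim1,\qquad|\Delta_b\Theta|\lesssim|b|^{2\veps},\qquad
|\Delta_a\Delta_b\Theta|\lesssim|a|^{1-\veps}|b|^{2\veps}.
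\]
Lemma \ref{le:Z} turns these bounds into \eqref{eq:ind}. The same bound follows
for $\ell\Theta$, and hence for $K_r$. From now on, Lemma \ref{le:string} is
available for all strings.

\medskip\noindent
{\bf The correlation functions (item 2).}
A connected two--legged graph is a string, and so is bounded by a multiple of
the integrable function $w$. Let $G$ be a skeleton with at least four external
legs. Integration over its loop momenta and its independent external momenta is
the same as integration over the loop momenta of $\bar G$. Bound each string,
including those on the external legs, by $w$. By Lemma \ref{le:skeleton}(c),
Proposition \ref{pr:graph} applies to $\bar G$, with $\mu_l=w\,dk$ on the lines
outside the trees. So the graph converges absolutely for almost all external
momenta, and its value is integrable. If the external propagators are
amputated, the factors on the external legs are bounded. A compact set is
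covered by finitely many translates of $\cB$, and $1_\cB\lesssim w$. So the
same bound gives local integrability.

\medskip\noindent
{\bf The four--point function (item 3).}
Let $G$ be a four--legged skeleton that is not a generalized ladder. By Lemma
\ref{le:skeleton}(b) and Proposition \ref{pr:graph}, its value is bounded.
Route a change $b$ of the external momenta through $T_1$. The product rule,
\eqref{eq:diff} with $\sigma=2\veps$, and \eqref{eq:graph} show that the value
changes by $\lesssim|b|^{2\veps}$. So it is H\"older continuous.

\medskip\noindent
{\bf Removal of an infrared cutoff.}
Replace $C$ by $C\,\chi(|z|/\rho)$, where $\chi$ is smooth, vanishes near $0$
and equals one on $[1,\infty)$. So far $C$ has entered only through the bounds
$|C|\lesssim w$ and $|\nabla C|\lesssim w^2$, and these hold uniformly in
$\rho$. By induction on the order and dominated convergence, every $\Theta$
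converges pointwise as $\rho\to0$, and every string converges off the null set
$\{0\}\times\cF$. So the graphs of item 3 converge pointwise, and those of
item 2 converge in $L^1_{\rm loc}$. The limits are the values considered above.

\medskip\noindent
{\bf Injectivity (item 4).}
Let $e,\tilde e\in\cE_\Lambda$ and $\tau=\sup_B|e-\tilde e|$. A tilde marks the
quantities built from $\tilde e$. If $\tau=0$, all graphs for $e$ and
$\tilde e$ agree. For $\tau>0$ we show, by induction on the order, that every
two--legged 1PI graph obeys
\begin{equation}\label{eq:lip}
|\Theta-\tilde\Theta|\lesssim\tau,\qquad
|\Delta_b(\Theta-\tilde\Theta)|\lesssim\tau|b|^\veps .
\end{equation}
It suffices to consider $0<|b|\le1$. Change the strings of the skeleton one at
a time. This writes $\Theta(q)-\tilde\Theta(q)$ as a sum, over the lines $l_0$,
of terms
\[
\int H(q,k)\,(S-\tilde S)(k)\,dk .
\]
Here $k$ is the momentum of $l_0$, and $H$ is the integral of all other factors
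over the remaining loop momenta. Choose two disjoint trees that avoid $l_0$.
Let $\nu$ be any shell measure for $e$ or $\tilde e$. The argument for item 3,
now with $\mu_{l_0}=\nu$, gives
\begin{align*}
\int|H(q,k)|\,\nu(dk)&\lesssim1,\\
\int|H(q+b,k+a)-H(q,k)|\,\nu(dk)&\lesssim(|a|+|b|)^{2\veps}
\end{align*}
for all $a$ and $b$. Let $F(k)$ be either $H(q,k)$ or
$|b|^{-\veps}\big(H(q+b,k)-H(q,k)\big)$. Since
$\min\{|b|,|k_0|\}^{2\veps}\le|b|^\veps|k_0|^\veps$, in both cases
\begin{equation}\label{eq:F}
\int|F|\,d\nu\lesssim1,\qquad\int|(1-\ell)F|\,d\nu\lesssim|k_0|^\veps,
\end{equation}
where $k_0$ is the frequency at which $\nu$ is supported. So \eqref{eq:lip}
follows once we show that \eqref{eq:F} implies
$|\int F\,(S-\tilde S)\,dk|\lesssim\tau$.

Write the string \eqref{eq:string} as $S=g\phi$, with
\[
\phi=\frac{k_0^m}{z^{m+1}},\qquad g=U^{m+1}\prod_{i=1}^mQ_i,\qquad
Q_i=\frac{(1-\ell)\Theta_i}{k_0}=\int_0^1\partial_0\Theta_i(tk_0,\bk)\,dt .
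\]
By \eqref{eq:ind}, $g$ is bounded and H\"older continuous of degree $\veps$.
Hence $gF$ also obeys \eqref{eq:F}. We split the integrand, which is supported
in $\bR\times B$, into three terms:
\[
F\,(S-\tilde S)=F\,(g-\tilde g)\,\tilde\phi
+(\phi-\tilde\phi)\,(1-\ell)(gF)+(\phi-\tilde\phi)\,\ell(gF).
\]

For the first term, we have $|U-\tilde U|\lesssim\tau$, and the inductive
hypothesis gives $|Q_i-\tilde Q_i|\lesssim\tau|k_0|^{\veps-1}$. Also
$|\tilde\phi|\le|\tilde z|^{-1}$, and
$|\tilde\phi|\le|k_0|\,|\tilde z|^{-2}$ if $m\ge1$. Thus
$|(g-\tilde g)\tilde\phi|\lesssim\tau\tilde w^{2-\veps}$. By Lemma
\ref{le:super} and \eqref{eq:F}, the integral is $\lesssim\tau$.

For the second term, $|k_0|\le|z|,|\tilde z|$ and $|z-\tilde z|\le\tau$ imply
\[
|\phi-\tilde\phi|\le\frac{(m+1)\,\tau}{|z|\,|\tilde z|}
\lesssim\tau\big(|z|^{-2}+|\tilde z|^{-2}\big).
\]
By Lemma \ref{le:super} and \eqref{eq:F}, the integral is
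\[
\lesssim\tau\int_0^\Lambda dx\int_\bR dk_0\,\frac{|k_0|^\veps}{k_0^2+x^2}
\lesssim\tau\int_0^\Lambda x^{\veps-1}dx\lesssim\tau .
\]

In the third term only $\phi-\tilde\phi$ depends on $k_0$, and we integrate
over $k_0$ first. The function $\phi$ has a single pole, at $k_0=-ie(\bk)$,
with residue $i^{-m-1}$, and $\phi-\tilde\phi=O(k_0^{-2})$ at infinity. So
$\int(\phi-\tilde\phi)\,dk_0$ vanishes if $e(\bk)$ and $\tilde e(\bk)$ have the
same sign, and has modulus $2\pi$ if their signs are opposite. Opposite signs
occur only for $\bk\in A_\tau$. By \eqref{eq:F}, the integral is at most
\[
2\pi\int_{A_\tau}|(gF)(0,\bk)|\,d\bk\lesssim\tau .
\]
This proves \eqref{eq:lip}.

Consequently $\|K_r(e)-K_r(\tilde e)\|_\infty\le c_r\tau$, with $c_r$ the same
for all $e,\tilde e\in\cE_\Lambda$. Put $A=1+\sum_{r=1}^Rc_r$. Suppose that
$|\lambda|<1/A$ and
\[
e+\sum_{r=1}^R\lambda^rK_r(e)=\tilde e+\sum_{r=1}^R\lambda^rK_r(\tilde e).
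\]
Then $\|e-\tilde e\|_\infty\le A|\lambda|\tau$. Restricting to $B$ gives
$\tau=0$, and therefore $e=\tilde e$. \qed

\appendix
\section{Two Classical Lemmas}\label{ap:A}

The first lemma is the case of two trees in the theorem of Tutte \cite{Tu} and
Nash--Williams \cite{NW}. The proof uses Henneberg's vertex removal, which is
familiar from rigidity theory. Multiple lines are allowed.

\begin{lemma}\label{le:TNW}
Suppose that, for every partition of the vertices of a graph into $c$ classes,
at least $2c-2$ lines join different classes. Then the graph has two disjoint
spanning trees.
\end{lemma}

\begin{proof}
Discard self--loops and use induction on the number $n$ of vertices. The cases
$n\le2$ are obvious. Call a graph with $m$ vertices \emph{tight} if it has
$2m-2$ lines and any $j\ge1$ of its vertices span at most $2j-2$ lines. A tight
graph satisfies the hypothesis, as one sees by subtracting the lines inside the
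classes.

Suppose first that some set $X$ of $m$ vertices, with $2\le m<n$, spans at
least $2m-2$ lines. Take $X$ minimal. Then any $2m-2$ of these lines form a
tight graph on $X$. By induction, this graph has two disjoint spanning trees.
So does the graph obtained by contracting $X$ to a point, which inherits the
hypothesis. Their unions are the required trees.

Otherwise every such set spans at most $2m-3$ lines. The graph has at least
$2n-2$ lines, and we keep exactly $2n-2$. Some vertex $x$ then has degree at
most three. Its degree is exactly three, because the other vertices span at
most $2n-5$ lines. Its neighbours $y_1,y_2,y_3$ are distinct, because two
vertices span at most one line. Delete $x$ and add a line $y_1y_2$. The result
is tight, so its lines form two disjoint spanning trees. In one of them,
replace the new line by the path $y_1xy_2$. Add the line $xy_3$ to the other.
\end{proof}

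The second lemma is a form of Zygmund's description of H\"older spaces by
second differences \cite[Chapter V]{St}.

\begin{lemma}\label{le:Z}
Let $0<\veps<\frac12$. Suppose that $f$ is continuous on $\bR^{1+d}$, that
$|f|\lesssim1$, and that
$|\Delta_a\Delta_bf|\lesssim|a|^{1-\veps}|b|^{2\veps}$ for $|a|,|b|\le1$. Then
$\|f\|_{C^{1+\veps}}\lesssim1$.
\end{lemma}

\begin{proof}
Let $u$ be a unit coordinate vector and $f_j=2^j\Delta_{2^{-j}u}f$ for
$j\ge0$. With $a=2^{-j-1}u$, we have
$|f_j-f_{j+1}|=2^j|\Delta_a\Delta_af|\lesssim2^{-j\veps}$. So $f_j$ converges
uniformly to a continuous function $g$, with $|g|\lesssim1$ and
$|g-f_j|\lesssim2^{-j\veps}$. This $g$ is the derivative $\partial_uf$ in the
sense of distributions, and hence, being continuous, in the ordinary sense.
For $0<|b|\le1$,
\[
|\Delta_bg|\lesssim2^{-j\veps}+|\Delta_bf_j|
\lesssim2^{-j\veps}+2^{j\veps}|b|^{2\veps}.
\]
Choosing $2^{-j-1}<|b|\le2^{-j}$ gives $|\Delta_bg|\lesssim|b|^\veps$.
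\end{proof}

\end{document}
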